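\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Unavoidable cycles in Eulerian digraphs with large degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which oriented cycles can be removed from every Eulerian digraph of large minimum degree while keeping the minimum out-degree large? This is the Eulerian case of a directed form of Thomassen's girth problem, proposed by Christoph, Janzer, Petrova and Steiner. Lei, Wang, Xu and Yang recently solved it for cycles of length four. We solve it for all cycles: a cycle can be removed if and only if it has different numbers of forward and backward edges, or consists of two directed paths of length two. For every other cycle we construct Eulerian digraphs of arbitrarily large minimum degree in which it appears in every subgraph of minimum out-degree at least $2$.

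The main tool is an Eulerian version of the level digraph of Hons et al., whose leaves are controlled by Ramsey's theorem. It also settles the question for forests and for $1$-subdivisions, and gives a counterexample to a conjecture of Gishboliner, Steiner and Szab\'o.
\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring theme in extremal graph theory is that a graph of large minimum degree should have a well-behaved subgraph whose minimum degree is still large. For example, a maximum cut provides a bipartite one. Thomassen~\cite{Th83} conjectured in 1983 that one can also find one of large girth, and K\"uhn and Osthus~\cite{KO} proved this for girth $6$. In digraphs of large minimum out-degree even the first of these statements fails, since there are such digraphs with no even directed cycle~\cite{Th85}. On the other hand, Dellamonica, Koubek, Martin and R\"odl~\cite{DKMR} showed that short \emph{directed} cycles can always be removed.

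Christoph, Janzer, Petrova and Steiner~\cite{CJPS} asked which other digraphs can be removed. They call a digraph $F$ \emph{avoidable} if for every $k$ there is a $d$ such that every digraph $G$ with $\delta^+(G)\geq d$ has an $F$-free subgraph $H$ with $\delta^+(H)\geq k$. They proved that all orientations of $C_3$ and $C_5$ are avoidable, and that oriented forests and one-directed complete bipartite graphs are not. Call $F$ \emph{balanced} if it has a \emph{height function}, that is, a map $h\colon V(F)\to\mathbb{Z}$ that increases by exactly $1$ along every edge. Lei, Wang, Xu and Yang~\cite{LWXY} recently showed that no balanced digraph is avoidable.

The picture is quite different if the host $G$ is required to be regular. Then every digraph containing a cycle can be avoided. In fact, by~\cite{CJPS}, the only exceptions are the \emph{grounded} forests introduced by Hons, Klimo\v{s}ov\'a, Kucheriya, Mik\v{s}an\'ik, Tkadlec and Tyomkyn~\cite{Hons}, which appear in all digraphs of large minimum out-degree by a theorem of Christoph and Steiner~\cite{CS}. The authors of~\cite{CJPS} also raised the problem for an intermediate class of hosts, and this is the subject of the present paper. A digraph is \emph{Eulerian} if the in-degree of each vertex equals its out-degree.

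\begin{definition}
A digraph $F$ is \emph{Eulerian-avoidable} if for every $k$ there is a $d$ such that every Eulerian digraph $G$ with $\delta^+(G)\geq d$ has an $F$-free subgraph $H$ with $\delta^+(H)\geq k$.
\end{definition}

\noindent
Lei et al.~\cite{LWXY} proved that one-directed complete bipartite graphs, and hence antidirected cycles, are not Eulerian-avoidable. They also proved that the other three orientations of $C_4$ are Eulerian-avoidable. One of the three is balanced, namely the \emph{diamond}, which has the edges $(w,x)$, $(w,y)$, $(x,z)$ and $(y,z)$. So the Eulerian condition does help against some balanced cycles. To our knowledge, the problem has been open for every cycle of length at least $6$ that is neither directed nor antidirected. We solve it for all cycles, and it turns out that the diamond is an isolated exception.

\begin{theorem}\label{thm:main}
An oriented cycle is Eulerian-avoidable if and only if it is unbalanced or it is the diamond.
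\end{theorem}

\noindent
Both directions hold for all short cycles simultaneously. Our main contribution is the following construction.

\begin{theorem}\label{thm:negative}
For all $g$ and $d$ there is an Eulerian digraph $G$ with $\delta^+(G)\geq d$ such that every subgraph $H$ with $\delta^+(H)\geq 2$ contains every balanced cycle of length at most $g$ other than the diamond.
\end{theorem}

\noindent
The constant $2$ cannot be lowered, as a directed cycle is a subgraph of minimum out-degree $1$. The converse reads as follows.

\begin{theorem}\label{thm:positive}
For all $g$ and $k$ there is a $d$ such that every Eulerian digraph $G$ with $\delta^+(G)\geq d$ has a spanning subgraph $H$ with $\delta^+(H)\geq k$ that contains no diamond and no unbalanced cycle of length at most $g$.
\end{theorem}

\noindent
We do not classify all Eulerian-avoidable digraphs, but the same criterion applies well beyond cycles.

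\begin{theorem}\label{thm:components}
Suppose that each component of $F$ is an oriented tree, an oriented cycle, or the $1$-subdivision of a digraph. Then $F$ is Eulerian-avoidable if and only if it is unbalanced or contains the diamond.
\end{theorem}

Our proofs build on two ideas of Hons et al.~\cite{Hons}. The first is their \emph{level digraph}, a union of out-arborescences whose leaves are joined back to the roots. Variants of it give the non-avoidable examples in~\cite{CJPS}. We make it Eulerian, and we label its leaves so that no subgraph of minimum out-degree $2$ can escape a prescribed Ramsey configuration. The second idea is to steer out-arborescences using sets $\Gamma(0),\Gamma(1),\dots$, in which each vertex has many out-neighbours in the preceding set. This drives the proof of Theorem~\ref{thm:positive}.

The construction has one further consequence. In connection with Mader's problem on subdivisions, Gishboliner, Steiner and Szab\'o~\cite{GSS} conjectured that every digraph $G$ of sufficiently large minimum out-degree has a non-empty vertex set $U$ with $\delta^+(G[U])\geq k$ whose complement is \emph{in-dominating}. This means that every vertex of $U$ has an out-neighbour outside $U$. The conjecture fails already for $k=2$.

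\begin{proposition}\label{prop:dom}
For every $d$ there is an Eulerian digraph $G$ with $\delta^+(G)\geq d$ such that every non-empty set $U$ with $\delta^+(G[U])\geq 2$ contains a vertex $x$ with $N^+(x)\subseteq U$.
\end{proposition}

\noindent
We develop the general construction in Section~\ref{sec:level}, where we also deduce Proposition~\ref{prop:dom}. Theorem~\ref{thm:negative} is proved in Section~\ref{sec:cycles} and Theorem~\ref{thm:positive} in Section~\ref{sec:positive}; together they give Theorem~\ref{thm:main}. The short Section~\ref{sec:more} proves Theorem~\ref{thm:components}.

\paragraph*{Notation.}
Digraphs are finite and non-empty, and have no loops or parallel edges. Two opposite edges are allowed, and we count them as a directed cycle of length $2$. We write $N^+(v)$, $N^-(v)$, $\deg^+(v)$ and $\deg^-(v)$ for the out- and in-neighbourhoods and degrees of $v$, and $\delta^+(G)$ for the minimum out-degree of $G$. A digraph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. Paths and cycles may be oriented arbitrarily unless they are called directed.

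A cycle is balanced precisely when it has equally many edges in the two directions, and a digraph is balanced precisely when all its cycles are. The height function of a connected balanced digraph is unique up to a shift, so we may speak of its \emph{highest} vertices. The \emph{$1$-subdivision} of a digraph is obtained by replacing each edge with a directed path of length $2$. As in~\cite{Hons}, $B^+_{\ell,d}$ is the complete $d$-ary tree of depth $\ell$, oriented away from the root. We write $[N]=\{1,\dots,N\}$.

\section{The Eulerian level digraph construction}\label{sec:level}

In this section we set up the pieces from which our host digraphs are assembled. Here and in the next two sections, an integer $d\geq 2$ is fixed.

\begin{definition}
A \emph{gadget} is an acyclic digraph without isolated vertices in which every source has out-degree exactly $d$, and every vertex $v$ that is neither a source nor a sink satisfies $\deg^-(v)=\deg^+(v)\geq d$. Its sources are called \emph{inputs} and its sinks \emph{outputs}.

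For $k\geq 2$, a \emph{$k$-selection} of a gadget $A$ is a set of edges of $A$ such that the subgraph they form contains an input of $A$, and each vertex of this subgraph that is not an output of $A$ has out-degree at least $k$ in it. A \emph{selection} is a $2$-selection.
\end{definition}

\noindent
We identify a selection with the subgraph it forms. By acyclicity, every selection contains an output. The simplest gadget is the out-star with $d$ leaves.

Two simple facts will be used throughout. First, we may identify outputs, provided no parallel edges arise, or split an output by sharing its in-edges among several new vertices. The result is a gadget with the same selections. Second, suppose that a gadget $A$ lies in a larger digraph, and that all edges leaving non-outputs of $A$ belong to $A$. If a subgraph $H$ contains an input of $A$, and all its vertices that are non-outputs of $A$ have out-degree at least $k$ in $H$, then $E(H)\cap E(A)$ is a $k$-selection of $A$. We call it the \emph{trace} of $H$ on $A$.

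Let $A^*$ be the gadget obtained from $d$ disjoint copies of $A$ by identifying corresponding outputs. Each output of $A^*$ has in-degree at least $d$. We close gadgets up into an Eulerian digraph by feeding outputs back to inputs, just as leaves are joined to roots in the level digraph.

\begin{lemma}\label{lem:level}
For any gadgets $A_1,\dots,A_m$ there is an Eulerian digraph $G$ with $\delta^+(G)\geq d$ and the following property. For every $k\geq2$, every subgraph $H$ with $\delta^+(H)\geq k$ has $k$-selections as its traces on some vertex-disjoint copies of $A_1,\dots,A_m$ in $G$.
\end{lemma}

\begin{proof}
Choose a common multiple $M$ of the numbers of inputs of $A_1^*,\dots,A_m^*$ that exceeds the in-degree of every output of these gadgets. Let $L_i$ be a disjoint union of copies of $A_i^*$ with $M$ inputs in total, and number these inputs by $\mathbb{Z}_M$. The in-degrees of the outputs of $L_i$ add up to $dM$. List these outputs, writing each output $u$ exactly $\deg^-(u)$ times in a row. Join the $t$-th entry of the list to input number $t \bmod M$ of $L_{i+1}$, where $L_{m+1}=L_1$. By the choice of $M$ no parallel edges arise, and every input receives exactly $d$ edges. So the resulting digraph $G$ is Eulerian and $\delta^+(G)\geq d$.

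The subgraph $H$ contains a directed cycle. Each $L_i$ is acyclic and every new edge leaving it ends at an input of $L_{i+1}$, so this cycle contains an input of every $L_i$. Take the trace of $H$ on the copy of $A_i$ containing that input.
\end{proof}

We next label the leaves of an out-arborescence. Call a set $R$ of nodes of $B^+_{\ell,d}$ \emph{branching} if it contains the root and every non-leaf in $R$ has at least two children in $R$. The induction below is the one familiar from the Baker--Pixley theorem on near-unanimity operations~\cite{BP}.

\begin{lemma}\label{lem:label}
Let $\Omega$ be a finite non-empty set and let $\mathcal S$ be a family of subsets of $\Omega$ such that no $d$ or fewer members of $\mathcal S$ cover $\Omega$. Put $\ell=\max\{|\mathcal S|-d,0\}$. Then the leaves of $B^+_{\ell,d}$ can be labelled by elements of $\Omega$ so that, for every branching set $R$ and every $S\in\mathcal S$, some leaf in $R$ has its label outside $S$.
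\end{lemma}

\begin{proof}
We use induction on $|\mathcal S|$. If $|\mathcal S|\leq d$, label the only node by an element that lies in no member of $\mathcal S$. Otherwise choose distinct $S_1,\dots,S_d\in\mathcal S$, and label the subtree below the $i$-th child of the root inductively for the family $\mathcal S\setminus\{S_i\}$. Given $R$ and $S$, the set $R$ contains two children of the root, so it contains the $i$-th child for some $i$ with $S_i\neq S$. The part of $R$ in that subtree is branching, and therefore has a leaf with label outside $S$.
\end{proof}

The next lemma is our main tool. It glues many copies of a gadget along some of their outputs, in such a way that every selection behaves identically on a rich family of these copies.

\begin{lemma}\label{lem:glue}
Let $A$ be a gadget, let $W$ be a non-empty linearly ordered set of its outputs, and let $n,q\geq 1$. Then there are a gadget $A'$, a family of copies of $A$ in $A'$, called \emph{clones}, and a linearly ordered set $P$ of outputs of $A'$, called the \emph{pool}, with the following properties.
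\begin{enumerate}[label=(\roman*)]
\item The outputs of $A'$ are the outputs of the clones. Each clone meets $P$ exactly in its copy of $W$, distinct clones are disjoint outside $P$, and every vertex of $P$ has in-degree at least $d$.
\item For every $k\geq2$, every $k$-selection $\sigma'$ of $A'$ and every $q$-colouring of $P$, there are a $k$-selection $\sigma$ of $A$ and a monochromatic set $Y\subseteq P$ of size $n$ such that the following holds. For every $W_0\subseteq W$ and every strictly increasing map $\psi\colon W_0\to Y$, there are $n$ clones on which the trace of $\sigma'$ is the copy of $\sigma$, and in which the copy of each $w\in W_0$ is $\psi(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=|W|$, $Q=q\,2^{|E(A)|}$ and $n'=(n+1)m+n$. By Ramsey's theorem there is an $N$ such that, whenever the $(m+1)$-subsets of $[N]$ are coloured with $dQ$ colours, some $n'$-set has all its $(m+1)$-subsets of the same colour. Let $\Omega$ be the set of $(m+1)$-subsets of $[N]$.

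Call $S\subseteq\Omega$ \emph{thin} if it has a $Q$-colouring for which no $n'$-set has all its $(m+1)$-subsets in $S$ and of the same colour. No $d$ thin sets cover $\Omega$. Otherwise, we could colour each member of $\Omega$ by the first of these sets containing it together with its colour there, contrary to the choice of $N$. Apply Lemma~\ref{lem:label} to the family of thin sets, obtaining a labelled tree $B^+_{\ell,d}$.

Let $a$ be the number of inputs of $A$. Replace every node $t$ of depth $i$ by a set $V_t$ of $a\,d^{\ell-i+1}$ new vertices. For each child $t'$ of $t$, fix a $d$-to-one map from $V_t$ onto $V_{t'}$, and join every vertex of $V_t$ to its image. For every leaf $t$, with label $\{x_1<\dots<x_{m+1}\}$, take $d$ new copies of $A$. Identify their $da$ inputs with the vertices of $V_t$, and in each of them identify the $i$-th element of $W$ with $x_i$, for $i\in[m]$. These copies are the clones, and $P$ is the set of elements of $[N]$ used in this way, with its natural order. The result is a gadget $A'$ satisfying (i), whose inputs are the vertices replacing the root.

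For (ii), note that the out-neighbours of a vertex of $V_t$ lie in different sets $V_{t'}$ when $t$ is not a leaf. Hence the nodes $t$ for which $V_t$ meets $\sigma'$ form a branching set, and so the set $S$ of labels of its leaves is not thin. For each $e\in S$ fix a clone that is attached at a leaf with label $e$ and has an input in $\sigma'$. Colour $e$ by the pair consisting of the trace of $\sigma'$ on this clone, viewed as a $k$-selection of $A$, and the colour of $\min e\in P$. This uses at most $Q$ colours. So there is a set $\{y_1<\dots<y_{n'}\}$ all of whose $(m+1)$-subsets lie in $S$ and have the same colour $(\sigma,c)$.

Let $Y=\{y_m,y_{2m},\dots,y_{nm}\}$. Every element of $Y$ is the minimum of one of these $(m+1)$-subsets, so it lies in $P$ and has colour $c$. The gaps around the elements of $Y$ allow us to extend any $\psi$ as in (ii) to a strictly increasing map from $W$ to $\{y_1,\dots,y_{(n+1)m}\}$. Adding any one of the last $n$ elements $y_i$ to its image gives $n$ distinct labels, and the clones fixed for them are as required.
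\end{proof}

As a first application we deduce the statement on in-dominating sets.

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
Apply Lemma~\ref{lem:glue} to the out-star, with $W$ the set of its leaves, $n=d$ and $q=2$. Let $G$ be given by Lemma~\ref{lem:level} for the resulting gadget $A'$. If $\delta^+(G[U])\geq 2$, then the trace of $G[U]$ on some copy of $A'$ is a selection. Colour the pool of this copy according to membership in $U$. By (ii) with $W_0=W$, there is a clone whose centre $x$ lies in $U$ and whose leaves form a monochromatic set. At least two of the leaves are in $U$, so all are. Thus $N^+(x)\subseteq U$.
\end{proof}

We need two more operations. Let $A$ be a gadget whose outputs all have in-degree at least $d$. The gadget $A^+$ is obtained by giving each output $u$ exactly $\deg^-(u)$ new out-neighbours, each of in-degree $1$. The outputs of $(A^+)^*$ then have in-degree exactly $d$. Joining each of them to all vertices of a new set $Z$ of size $d$ gives a gadget, which we denote by $A^\downarrow$. The point of $A^\downarrow$ is that an output of $A$, however large its degree, now has only $d$ possible destinations two steps later.

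\begin{lemma}\label{lem:down}
Every $k$-selection of $A^\downarrow$ contains a $k$-selection $\sigma$ of a copy of $A$ and, for each output $u$ of this copy that lies in $\sigma$, a family of $k$ directed paths of length $2$ from $u$ to $k$ distinct vertices of $Z$. The middle vertices of all these paths, over all $u$, are distinct and lie outside the copy.
\end{lemma}

\begin{proof}
Let $\sigma$ be the trace on a copy of $A$ that has an input in the given selection. In that selection, $u$ has $k$ out-neighbours, and each of them has $k$ out-neighbours in $Z$. So we can choose distinct ends greedily. Distinct outputs of the same copy of $A$ have disjoint out-neighbourhoods.
\end{proof}

\noindent
We call the set of these $k$ ends the \emph{destination} of $u$, and let outputs outside $\sigma$ have the empty destination. This colours the outputs of the copy with at most $2^d$ colours.

\section{A new family of unavoidable cycles}\label{sec:cycles}

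In this section we prove Theorem~\ref{thm:negative}. Fix $g\geq 4$. By Lemma~\ref{lem:level}, it is enough to prove the following.

\begin{theorem}\label{thm:gadget}
For every balanced cycle $C$ of length at most $g$ other than the diamond, there is a gadget all of whose selections contain a copy of $C$.
\end{theorem}

An \emph{arch} is a path with at least two edges whose highest vertices are exactly its two ends, one of which is designated as the first. The \emph{depth} of a connected balanced digraph is the difference between its largest and smallest height. Call $F$ \emph{arched} if it is a path with distinct ends that are both highest, or a balanced cycle with at least two highest vertices. The highest vertices of an arched digraph divide it into arches.

\begin{definition}
A gadget with linearly ordered outputs is \emph{$j$-rich} if each of its selections contains, for every arch with at most $g$ edges and depth at most $j$, a copy in which the ends are outputs, no other vertex is an output, and the first end precedes the other.
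\end{definition}

\begin{lemma}\label{lem:arched}
Let $A$ be $j$-rich, and let $A'$ be given by Lemma~\ref{lem:glue} with $W$ the set of all outputs, $n=g+1$ and any $q$. Let $F$ be arched, with at most $g$ edges and depth at most $j$, and fix a linear order on its highest vertices. Then for every $q$-colouring of the pool, every selection of $A'$ contains a copy of $F$ in which the highest vertices are outputs of the same colour, appearing in the given order, and no other vertex is an output.
\end{lemma}

\begin{proof}
Take $\sigma$ and $Y$ from Lemma~\ref{lem:glue}(ii), and map the highest vertices of $F$ into $Y$ in the given order. Consider an arch of $F$ whose ends are mapped to $v<v'$. As $A$ is $j$-rich, $\sigma$ contains a copy of this arch whose corresponding ends are outputs $o<o'$. The map $o\mapsto v$, $o'\mapsto v'$ is increasing, so in each of $n$ clones the given selection contains a copy of the arch from $v$ to $v'$. There are fewer than $n$ arches, so we can use a different clone for each. Their interior vertices are non-outputs of different clones, and therefore the arches together form a copy of $F$.
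\end{proof}

\begin{lemma}\label{lem:rich}
For every $j\geq 1$ there is a $j$-rich gadget.
\end{lemma}

\begin{proof}
The only arch of depth $1$ is the out-star with two leaves, so the out-star with $d$ leaves is $1$-rich. Let $A$ be $j$-rich, and let $A'$ be as in Lemma~\ref{lem:arched}. Order the outputs of $(A')^+$ so that, for pool vertices $u<u'$, all out-neighbours of $u$ precede those of $u'$. We show that $(A')^+$ is $(j+1)$-rich.

Consider a selection of $(A')^+$, its trace $\sigma'$ on $A'$, and an arch with at most $g$ edges and depth at most $j+1$. Delete the two ends of the arch, and call the remaining path $F$. If $F$ is a single vertex, take any pool vertex in $\sigma'$ and two of its out-neighbours in the selection, in the required order. Otherwise $F$ is arched and has depth at most $j$. By Lemma~\ref{lem:arched}, $\sigma'$ contains a copy of $F$ whose ends are pool vertices in the required order. Adding an edge of the selection leaving each end completes the arch.
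\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
Let $A$ be $g$-rich, and let $A'$ be as in Lemma~\ref{lem:arched} with $q=2^d$. If $C$ has at least two highest vertices, then it is arched, and every selection of $A'$ contains it.

So assume that $C$ has a unique highest vertex $z$, of height $0$, and let $y$ and $y'$ be its neighbours. These have height $-1$, and their other neighbours $u$ and $u'$ have height $-2$. Since $C$ is not the diamond, $u\neq u'$. Any further vertex of height $-1$ is a sink of $C$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: $y$ and $y'$ are the only vertices of height $-1$.}
Then $F=C-\{y,z,y'\}$ is an arched path with ends $u$ and $u'$. Consider a selection of $(A')^\downarrow$. By Lemma~\ref{lem:down} it contains a selection of a copy of $A'$, and we colour the pool of this copy by destinations. Lemma~\ref{lem:arched} gives a copy of $F$ whose two ends have the same destination. They therefore send directed paths of length $2$ to a common vertex of $Z$, through distinct vertices outside $F$. This is a copy of $C$.

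\medskip
\noindent\emph{Case 2: $C$ has a sink of height $-1$.}
Now $y$ and $y'$ must have few out-neighbours to choose from, while another vertex of the same height must have very large in-degree. We arrange this by giving the vertices of one level degrees of many different orders of magnitude, one order at a time. The scheme is modelled on the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.

Let $C^\circ$ be obtained from $C-z$ by identifying $y$ and $y'$ into one vertex $y^\circ$. This is an arched cycle, and $y^\circ$ is one of its highest vertices. Number the pool of $A'$ as $1,\dots,N$, in order. We define gadgets $D_0,\dots,D_N$. Every output of $D_j$ will either be \emph{open} and have a \emph{class} in $\{j+1,\dots,N\}$, with each of these classes occurring, or belong to a set $Z_j$.

To obtain $D_0$, split each pool vertex $i$ of $A'$ into outputs of in-degree $1$, and declare these to be open of class $i$. Put $Z_0=\emptyset$. For $j\geq 1$, construct $D_j$ as follows.
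\begin{enumerate}[label=(\arabic*)]
\item Apply Lemma~\ref{lem:glue} to $D_{j-1}$, with $W$ the set of open outputs of class $j$ in any order, $n=2$ and $q=1$. Call the pool $P_j$. Copies of open outputs of larger class remain open and keep their class.
\item For each vertex of $Z_{j-1}$, identify its copies in all clones into one vertex, which keeps its name.
\item Add $\max_{v\in P_j}\deg^-(v)$ new vertices, and join each $v\in P_j$ to the first $\deg^-(v)$ of them. Let $Z_j$ consist of $Z_{j-1}$ and the new vertices.
\end{enumerate}
The result is a gadget. Every clone is still a copy of $D_{j-1}$, and distinct clones meet only in $P_j\cup Z_{j-1}$.

For a non-empty set $J$ of highest vertices of $C^\circ$, let $C^\circ_J$ be the union of $|J|$ disjoint paths obtained by splitting each vertex of $J$ into two \emph{halves} of in-degree $1$. A \emph{broken copy} in a selection of $D_j$ is a copy of some $C^\circ_J$ in this selection that satisfies the following conditions.
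\begin{enumerate}[label=(\alph*)]
\item The two halves of each vertex of $J$ are open outputs of the same class, and different vertices of $J$ have different classes. No other vertex of the copy is an output.
\item If $y^\circ\in J$, then $|J|\geq2$ and $y^\circ$ has the smallest class in $J$. If $y^\circ\notin J$, then the selection contains an edge from the image of $y^\circ$ to $Z_j$.
\end{enumerate}

\begin{claim}\label{claim:broken}
For $0\leq j\leq N$, every selection of $D_j$ contains a copy of $C$ or a broken copy.
\end{claim}

\noindent
The gadget $D_N$ has no open outputs, and hence no broken copies. So, by the claim, each of its selections contains $C$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:broken}]
We use induction on $j$. A selection of $D_0$ is also a selection of $A'$. By Lemma~\ref{lem:arched}, in $A'$ it contains a copy of $C^\circ$ in which the highest vertices are outputs, $y^\circ$ comes first among them, and no other vertex is an output. In $D_0$ this is a broken copy, with $J$ the set of all highest vertices.

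Let $j\geq1$ and let $\sigma'$ be a selection of $D_j$. Its edges other than those added in step (3) form a selection of the gadget from step (1). Lemma~\ref{lem:glue}(ii) therefore gives a selection $\sigma$ of $D_{j-1}$ and a set $Y\subseteq P_j$. Fix $v\in Y$. Suppose first that $\sigma$ contains $C$, or a broken copy in which no vertex of $J$ has class $j$. Then any clone with trace $\sigma$ shows that $\sigma'$ contains $C$ or a broken copy.

By induction, we may now assume that $\sigma$ contains a broken copy in which some $p\in J$ has class $j$. Let $o$ and $o'$ be the halves of $p$. Applying (ii) to the maps $o\mapsto v$ and $o'\mapsto v$, we find two distinct clones with trace $\sigma$, such that $v$ is the copy of $o$ in the first and the copy of $o'$ in the second. By (a), the broken copy has no vertex in $Z_{j-1}$, and no output of class $j$ apart from $o$ and $o'$.

Suppose that $|J|\geq2$. Then $o$ and $o'$ lie on different paths of the broken copy. Take the path containing $o'$ from the second clone, and all other paths from the first. The two parts meet only in $v$, which is not an output of $D_j$. So they form a copy of $C^\circ_{J\setminus\{p\}}$ in $\sigma'$ satisfying (a). If $p=y^\circ$, then (b) holds because $v$ has an out-neighbour in $\sigma'$, and all its out-neighbours lie in $Z_j$. If $p\neq y^\circ$, then $y^\circ\notin J$, since $j$ is the smallest class in $D_{j-1}$. In this case the edge required by (b) is inherited from $\sigma$.

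Finally, suppose that $J=\{p\}$. By (b) we have $p\neq y^\circ$. The broken copy is a path from $o$ to $o'$ through the image $x$ of $y^\circ$, and $\sigma$ contains an edge $(x,x')$ with $x'\in Z_{j-1}$. Take the segment between $x$ and $o$ from the first clone, and the segment between $o'$ and $x$ from the second. They meet only in $v$, and their union is a copy of $C-z$ whose ends are the two copies of $x$. By step (2), both ends send an edge of $\sigma'$ to the same vertex $x'$. Hence $\sigma'$ contains $C$.
\end{proof}

\section{Trees and subdivisions}\label{sec:more}

In this section we prove Theorem~\ref{thm:components}. The layered structure in the first half of the next proof is the one used for general hosts in~\cite{CJPS}.

\begin{lemma}\label{lem:more}
Let $t\geq 2$, and let $F$ be an oriented tree on at most $t$ vertices, or the $1$-subdivision of a balanced digraph on at most $t$ vertices. Then there is a gadget all of whose $t$-selections contain $F$.
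\end{lemma}

\begin{proof}
For trees, we construct for each $j\geq0$ a gadget in which every $t$-selection contains disjoint non-empty sets $V_0,\dots,V_j$ with the following properties. The set $V_j$ consists of outputs. For each $i<j$, within the selection, every vertex of $V_i$ has at least $t$ out-neighbours in $V_{i+1}$, and every vertex of $V_{i+1}$ has at least $t$ in-neighbours in $V_i$.

For $j=0$ take the out-star. Let $A$ be such a gadget for $j$. In a $t$-selection of $(A^*)^+$, take $V_0,\dots,V_j$ in a copy of $A$, and let $V_{j+1}$ be the set of out-neighbours of $V_j$ in the selection. All the requirements hold, except that the vertices of $V_{j+1}$ have only one in-neighbour. Apply Lemma~\ref{lem:glue} to $(A^*)^+$, with $W$ the set of all outputs, $n=\max\{t,|W|\}$ and $q=1$. By (ii) with $W_0=W$, every $t$-selection of the new gadget contains $t$ copies of the above structure that share $V_{j+1}$ and are otherwise disjoint. Their union is as required. For $j=2t$ we can embed $F$ greedily, starting from a vertex of $V_t$.

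For subdivisions, let $K_j$ be the digraph with layers $0,\dots,j$, each of size $t$, and all edges from each layer to the next. Every balanced digraph on at most $t$ vertices is a subgraph of $K_t$. We construct for each $j\geq0$ a gadget in which every $t$-selection contains the $1$-subdivision of $K_j$, with its last layer consisting of outputs.

For $j=0$ take the out-star. Given such a gadget $A$ for $j$, let $A'$ be given by Lemma~\ref{lem:glue} with $W$ the set of all outputs, $n=t$ and $q=2^d$. By Lemma~\ref{lem:down}, a $t$-selection of $(A')^\downarrow$ contains a $t$-selection of a copy of $A'$, whose pool we colour by destinations. Apply (ii) with $W_0$ the last layer of the subdivided $K_j$ in $\sigma$. We obtain a subdivided $K_j$ in which all $t$ vertices of the last layer have the same destination. The paths from Lemma~\ref{lem:down} extend it to a subdivided $K_{j+1}$.
\end{proof}

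\begin{proof}[Proof of Theorem~\ref{thm:components}]
If $F$ is unbalanced or contains the diamond, then it is Eulerian-avoidable by Theorem~\ref{thm:positive}, which is proved below. Otherwise each component of $F$ is covered by Theorem~\ref{thm:gadget} or Lemma~\ref{lem:more}, since a digraph is balanced whenever its $1$-subdivision is. Put $k=\max\{2,|V(F)|\}$. For every $d$, apply Lemma~\ref{lem:level} with one gadget for each component. In the resulting Eulerian digraph, every subgraph of minimum out-degree at least $k$ contains $F$.
\end{proof}

\section{Diamonds are not forever}\label{sec:positive}

In this section we prove Theorem~\ref{thm:positive}. We use the following standard form of the Lov\'asz Local Lemma (see~\cite{AS}). Consider finitely many events, each determined by some of a family of independent random variables. Suppose that for each event $E$, the probabilities of the events sharing a variable with $E$, including $E$ itself, add up to at most $1/4$. Then with positive probability none of the events occurs.

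That the diamond is Eulerian-avoidable is due to Lei et al.~\cite{LWXY}. For completeness we give a short proof.

\begin{lemma}\label{lem:diamond}
Every Eulerian digraph $G$ with $\delta^+(G)\geq 24k^4$ has a diamond-free spanning subgraph of minimum out-degree $k$.
\end{lemma}

\begin{proof}
Put $d=24k^4$. Independently for each vertex $v$, choose a uniformly random $k$-subset $S(v)$ of $N^+(v)$, and keep the edges from $v$ to $S(v)$. For each vertex $w$ and each pair of distinct $x,y\in N^+(w)$, consider the event that $x,y\in S(w)$ and $S(x)\cap S(y)\neq\emptyset$. Its probability is at most
\[
\frac{k^2}{\deg^+(w)^2}\cdot\frac{k^2}{\max\{\deg^+(x),\deg^+(y)\}}.
\]
Fix a vertex $v$. The events with $w=v$ have total probability at most $k^4/d$. Those with $v\in\{x,y\}$ have total probability at most
\[
\sum_{w\in N^-(v)}\frac{k^2}{\deg^+(w)}\cdot\frac{k^2}{\deg^+(v)}\leq\frac{k^4}{d}\cdot\frac{\deg^-(v)}{\deg^+(v)}=\frac{k^4}{d}.
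\]
Each event depends on three of the sets $S(v)$, and $6k^4/d=1/4$. So with positive probability no event occurs, and then there is no diamond.
\end{proof}

The subgraph just found need not be Eulerian, so the next step has to work without this assumption. Theorem~\ref{thm:positive} follows by applying Lemma~\ref{lem:diamond} and then Lemma~\ref{lem:unbalanced}.

\begin{lemma}\label{lem:unbalanced}
For all $g\geq2$ and $k$ there is a $d$ such that every digraph $G$ with $\delta^+(G)\geq d$ has a spanning subgraph of minimum out-degree at least $k$ with no unbalanced cycle of length at most $g$.
\end{lemma}

\noindent
The proof combines the sets $\Gamma(i)$ of~\cite{Hons} with the random colouring by residues of Alon and Linial~\cite{AL}. The latter needs bounded in-degrees, which we obtain from PageRank-type vertex weights. Similar weights have been used for majority colourings, for instance in~\cite{KS}.

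\begin{proof}
Put $p=g+1$, $T=p^2+p$ and $r=2pk$, and let $d$ be large in terms of these. Let $K$ be the union of two directed cycles, of lengths $p$ and $p+1$, with one common vertex. Then $K$ has $2p$ vertices. Denote the vertices of the shorter cycle by $c_i$, $i\in\mathbb{Z}_p$, in order. Every integer that is at least $p(p-1)$ is a non-negative integer combination of $p$ and $p+1$. Hence $K$ has a directed walk of length exactly $T$ from any vertex to any vertex.

If a cycle of length at most $g$ has a homomorphism to $K$, then its image is an oriented tree, so the cycle is balanced. It therefore suffices to find a map $\phi\colon V(G)\to V(K)$ such that every vertex $v$ has $k$ out-neighbours $w$ with $(\phi(v),\phi(w))\in E(K)$.

Delete edges so that all out-degrees equal $d$. Let $a_j(v)$ be the number of directed walks of length $j$ ending at $v$, and put $\omega(v)=\sum_{j\geq0}(2d)^{-j}a_j(v)$. The series converges since $a_j(v)\leq|V(G)|d^j$, and
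\begin{equation}\label{eq:weight}
\omega(v)=1+\frac1{2d}\sum_{u\in N^-(v)}\omega(u).
\end{equation}
Call an edge $(u,v)$ \emph{steep} if $\omega(v)>(2d)^T\omega(u)$, and \emph{flat} otherwise. By~\eqref{eq:weight}, every edge $(u,v)$ satisfies $\omega(v)>\omega(u)/(2d)$, and fewer than $(2d)^{T+1}$ flat edges enter any vertex. Let $\Gamma(0)$ be the set of vertices with at least $d/2$ steep out-edges.

Choose $\tau(v)\in\mathbb{Z}_p$ uniformly and independently for all $v$. Call a flat edge $(v,w)$ \emph{good} if $\tau(w)=\tau(v)+1$. For $v\notin\Gamma(0)$, the probability that fewer than $d/(4p)$ good edges leave $v$ is at most $e^{-d/(16p)}$, by Chernoff's inequality. This event depends only on $\tau$ at $v$ and at the heads of its flat out-edges. So it shares a variable with at most $(d+1)((2d)^{T+1}+1)$ such events. As $d$ is large, the Local Lemma lets us fix $\tau$ so that at least $d/(4p)$ good edges leave every $v\notin\Gamma(0)$.

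For $i=1,\dots,T$, let $\Gamma(i)$ be the set of vertices outside $\Gamma(0)\cup\dots\cup\Gamma(i-1)$ that send at least $r$ good edges to $\Gamma(i-1)$. Put
\[
U=\Gamma(0)\cup\dots\cup\Gamma(T-1),\qquad X=V(G)\setminus(U\cup\Gamma(T)).
\]
Mark $r$ steep edges leaving each vertex of $\Gamma(0)$. For $1\leq i\leq T$, mark $r$ good edges from each vertex of $\Gamma(i)$ to $\Gamma(i-1)$. The marked edges form no directed cycle inside $U$. Indeed, such a cycle would split into segments, each consisting of a steep edge followed by at most $T-1$ other edges, and $\omega$ strictly increases over each segment. So we can order $U$ in such a way that every vertex comes after the heads in $U$ of its marked edges.

Set $\phi(v)=c_{\tau(v)}$ for $v\notin U$. We define $\phi$ on $U$ in the above order, maintaining the following property:
\begin{equation}\label{eq:walk}
\text{if $v\in\Gamma(i)$, then $K$ has a directed walk of length $T-i$ from $c_{\tau(v)-(T-i)}$ to $\phi(v)$.}
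\end{equation}
When we reach $v$, the heads of its $r=2pk$ marked edges already have images, and $k$ of them have the same image $b$. If $v\in\Gamma(0)$, let $\phi(v)$ be any in-neighbour of $b$. Then~\eqref{eq:walk} holds by the choice of $T$. If $v\in\Gamma(i)$ with $1\leq i<T$, then these heads lie in $\Gamma(i-1)$ and have $\tau$-value $\tau(v)+1$. By~\eqref{eq:walk} for them, there is a directed walk of length $T-i+1$ from $c_{\tau(v)-(T-i)}$ to $b$. Let $\phi(v)$ be its penultimate vertex. In both cases $v$ has the $k$ out-neighbours we need.

It remains to check the vertices outside $U$. If $v\in\Gamma(T)$ and $(v,w)$ is marked, then~\eqref{eq:walk} for $w\in\Gamma(T-1)$ says that $(c_{\tau(v)},\phi(w))$ is an edge of $K$. If $v\in X$, then $v$ sends fewer than $r$ good edges to each of $\Gamma(0),\dots,\Gamma(T-1)$. So it sends at least $d/(4p)-Tr\geq k$ good edges to vertices outside $U$, and $\phi$ maps each of these to the edge $(c_{\tau(v)},c_{\tau(v)+1})$.
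\end{proof}

\end{document}
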